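\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}

\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Cubic polynomials with practical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent A positive integer is practical if every smaller positive integer is a sum of distinct divisors of it. We prove that a cubic polynomial $f \in \Z[t]$ with positive leading coefficient takes infinitely many practical values unless a congruence prevents it from doing so. In the absence of such an obstruction,
$$\#\{n \leq x : f(n) \text{ is practical}\} \geq x^{1/4 - o(1)}.$$
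This settles the cubic case of a problem of Somu, Li and Kukla. The same congruence condition is shown to be necessary and sufficient for binomials $at^d+b$ of every degree, for all reducible quartics, and for a four-parameter family of further quartics.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Is $n^3+2$ a practical number for infinitely many $n$? Recall that a positive integer $N$ is \textit{practical} if each of $1, 2, \dots, N$ is a sum of distinct divisors of $N$. For some polynomials, a congruence gives a negative answer. For instance, every value of $2(t^3-t+1)$ is congruent to $2$ modulo $12$, and $4$ is not a sum of distinct divisors of such a number. One expects that there is no other kind of obstruction, just as one does for prime values. We will confirm this for all cubic polynomials.

To describe the obstruction precisely, let $\Pol$ be the set of nonconstant polynomials in $\Z[t]$ with positive leading coefficient. For $f \in \Pol$ and a prime $p$, put
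$$e_f(p) = \sup\{k \geq 0 : p^k \mid f(n) \text{ for some } n \in \Z\}.$$
An irreducible factor of $f$ has a simple root modulo infinitely many primes, so Hensel's lemma shows that $e_f(p) = \infty$ for some $p$. Let $\ell_f$ be the least such prime, and let
$$Q_f = \prod_{p < \ell_f} p^{e_f(p)}.$$
We say that $f$ is \textit{admissible} if $Q_f \ell_f$ is practical. If $f$ is not admissible, then none of its practical values exceeds $Q_f$ (see Lemma \ref{local}), so there are only finitely many of them. Write
$$N_f(x) = \#\{1 \leq n \leq x : f(n) \text{ is practical}\}.$$
Our main results give the converse.

\begin{theorem}\label{cubic} Let $f \in \Pol$ be cubic or, more generally, have no irreducible factor of degree greater than $3$. Then $f(n)$ is practical for infinitely many positive integers $n$ if and only if $f$ is admissible. In that case, for each $\varepsilon > 0$ and all large $x$, we have $$N_f(x) \geq x^{1/4 - \varepsilon}.$$ \end{theorem}

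\begin{theorem}\label{higher} Suppose that $f \in \Pol$ has one of the following forms:
\begin{enumerate}
\item[(i)] $f = at^d + b$, where $d \geq 1$ and $b \neq 0$;
\item[(ii)] $f = at^4 + bt^2 - ct + e$, where $a, c > 0$ and $f$ has a root in $\Z_p$ for every prime $p \mid c$.
\end{enumerate}
Then $f(n)$ is practical for infinitely many positive integers $n$ if and only if $f$ is admissible. In that case, there is an $\eta = \eta(f) > 0$ such that $N_f(x) \geq x^{\eta}$ for all large $x$. \end{theorem}

Both theorems will be deduced from the following criterion for reducible polynomials.

\begin{theorem}\label{criterion} Let $M \geq 2$ and $F = F_1 \cdots F_M$, where $F_i \in \Pol$ has degree $d_i$. Suppose that $F$ is admissible, that $F$ has at least two non-proportional irreducible factors in $\Q[t]$, and that
\begin{equation}\label{degrees} d_1 \leq \frac{M+3}{2}, \qquad d_i \leq d_1 + \cdots + d_{i-1} \quad (2 \leq i \leq M). \end{equation}
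Then $N_F(x) \geq x^{1 - \varepsilon}$ for each $\varepsilon > 0$ and all large $x$. \end{theorem}

We now review the earlier work on this problem. Practical numbers were introduced by Srinivasan \cite{srinivasan} in 1948. Stewart \cite{stewart} and Sierpi\'nski \cite{sierpinski} characterized them in 1954 and 1955, respectively.

\begin{proposition}[Stewart, Sierpi\'nski]\label{structure} A positive integer $N$ is practical if and only if every prime $q \mid N$ satisfies $q \leq \sigma(N_q) + 1$, where $N_q$ is the largest divisor of $N$ composed of primes less than $q$, and $\sigma$ is the sum-of-divisors function. \end{proposition}

In 1991, Margenstern \cite{marg} proposed several analogues for practical numbers of the classical conjectures on primes. Melfi \cite{melfi} proved two of them in 1996, using cyclotomic factorizations to produce triples of practical numbers. In 2015, Weingartner \cite{weingartner} showed that the number of practical numbers up to $x$ is asymptotic to a constant times $x/\log x$. Quadratic polynomials were studied by Wang and Sun \cite{wangsun} and by Wu \cite{wu}. Wang and Sun also showed that $t^4+2$ takes infinitely many practical values, which is one instance of Theorem \ref{higher}(i).

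The closest result to ours is due to Somu, Li and Kukla \cite[Theorems 2.2 and 2.5]{slk}. In 2022, they determined which linear and quadratic polynomials take infinitely many practical values. The condition that we call admissibility is their criterion for quadratics. In \cite[Section 4]{slk}, they asked for necessary and sufficient conditions in degrees $3$ and $4$.

Theorem \ref{cubic} answers their question in degree $3$. In degree $4$, we treat the reducible polynomials and those in Theorem \ref{higher}, but we do not settle the general irreducible quartic. Note that Proposition \ref{structure} forces all prime factors of a practical number $N$ to be at most $N^{1/2+o(1)}$, whereas Schinzel's theorem \cite[Theorem 15]{schinzel} on smooth values of a general quartic reaches only the exponent $0.559\ldots$.

For quadratics, it is enough to prescribe a practical divisor of $f(n)$ of size about $n$ by a congruence. For cubics, this leaves a cofactor of size $n^2$, which is too large to be absorbed. We therefore substitute polynomials for $t$ until $f$ breaks into several factors. The substitutions are adapted from the literature on smooth values: we use a version of Schinzel's construction \cite[Lemma 10]{schinzel} for cubics, and constructions of Balog and Wooley \cite{bw} and of Bober, Fretwell, Martin and Wooley \cite{bfmw} for Theorem \ref{higher}. Substitution alone is not sufficient, because every factor of $f(g(t))$ has degree at least $\deg f$ when $f$ is irreducible. The point of Theorem \ref{criterion} is that each factor contributes its own small primes, and that together these form a practical number large enough to absorb the first factor. We estimate their contribution by Chebyshev's method of averaging logarithms; see \cite{dmt} for related work on smooth values of polynomials.

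We close this section with some notation. The letters $p$ and $q$ denote primes, $v_p$ is the $p$-adic valuation, and $\Z_p$ is the ring of $p$-adic integers. Thus $e_f(p)$ is also the supremum of $v_p(f(\xi))$ over $\xi \in \Z_p$. For $h \in \Pol$, we write $\rho_h(p)$ for the number of roots of $h$ modulo $p$. Irreducibility always refers to $\Q[t]$. By Gauss's lemma, any factorization of a member of $\Pol$ into nonconstant factors over $\Q$ can be rescaled so that all of the factors lie in $\Pol$. We will do this without further comment.

\section{Preliminary lemmas}

We start with the usual way of enlarging a practical number.

\begin{lemma}\label{multiply} Let $N$ be practical, and let $k$ be a positive integer all of whose prime factors are at most $\sigma(N)+1$. Then $kN$ is practical. In particular, $kN$ is practical whenever $k \leq N$. \end{lemma}

\begin{proof} By induction, we may assume that $k = p$ is prime. We check the inequality in Proposition \ref{structure} for each prime $q \mid pN$. If $q \mid N$, then it holds because $N_q \mid (pN)_q$. Suppose that $q = p \nmid N$, so that $(pN)_p = N_p$. If $p$ exceeds every prime factor of $N$, then the inequality is our hypothesis. Otherwise, let $q'$ be the least prime factor of $N$ above $p$. Then $N_p = N_{q'}$, and $p < q' \leq \sigma(N_p)+1$. \end{proof}

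The next lemma proves the necessity of admissibility in Theorems \ref{cubic} and \ref{higher}. It will also allow us to pass admissibility from one polynomial to another.

\begin{lemma}\label{local} Let $f, h \in \Pol$.
\begin{enumerate}
\item[(a)] If $f$ is admissible then, for every $k \geq 1$, the number $Q_f \ell_f^k$ is practical and divides a value of $f$.
\item[(b)] If some practical number $N > Q_f$ divides a value of $f$, then $f$ is admissible.
\item[(c)] If $f$ is admissible and $e_h(p) \geq e_f(p)$ for all $p \leq \ell_f$, then $h$ is admissible.
\end{enumerate} \end{lemma}

\begin{proof} Part (a) follows from Lemma \ref{multiply} and the Chinese Remainder Theorem.

For (b), let $N'$ be the largest divisor of $N$ composed of primes less than $\ell_f$. Then $N' \mid Q_f$, so $N' < N$. The least prime factor $q$ of $N/N'$ is at least $\ell_f$. By Proposition \ref{structure}, $N'$ is practical and $\ell_f \leq q \leq \sigma(N')+1$. No prime factor of $Q_f \ell_f/N'$ exceeds $\ell_f$, so $Q_f \ell_f$ is practical by Lemma \ref{multiply}.

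Under the hypotheses of (c), all of the practical numbers $Q_f \ell_f^k$ divide values of $h$, so (b) applies to $h$. \end{proof}

We will need two standard analytic estimates. The first is a consequence of the prime ideal theorem \cite{landau}, applied to each irreducible factor. Here \eqref{mertens2} follows from \eqref{mertens1} by partial summation.

\begin{lemma}[Landau]\label{landau} Suppose that $h \in \Pol$ has exactly $\kappa$ irreducible factors, counted up to proportionality and without multiplicity. For $z \geq y \geq 2$, we have
\begin{align} \sum_{p \leq y} \frac{\rho_h(p) \log p}{p} &= \kappa \log y + O_h(1), \label{mertens1} \\
\sum_{y < p \leq z} \frac{\rho_h(p)}{p} &= \kappa \log \frac{\log z}{\log y} + O_h\left(\frac{1}{\log y}\right). \label{mertens2} \end{align} \end{lemma}

The second is a special case of \cite[Theorem 2.2]{hr}.

\begin{lemma}[Brun]\label{brun} For every $d \geq 1$ there is a constant $C_d \geq 1$ with the following property. Let $N \geq 2$ be an integer, and suppose that for each prime $p \leq N$ we are given $\omega_p \leq \min(d, p-1)$ residue classes modulo $p$. Among any $N$ consecutive integers, the number that lie in none of these classes is at most $$C_d N \prod_{p \leq N} \left(1 - \frac{\omega_p}{p}\right).$$ \end{lemma}

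\section{Proof of Theorem \ref{criterion}}

We will restrict $n$ to a progression that gives $F(n)$ a practical divisor of size slightly less than $\sqrt{x}$. The progression then has slightly more than $\sqrt{x}$ terms, so we can count prime factors of $F(n)$ slightly beyond $\sqrt{x}$. This small gain is needed when $d_1 = (M+3)/2$, which is exactly the case that arises for cubics.

\begin{proof} Let $d = \deg F$, and put
$$\delta = \frac{1}{700\, d\, C_d}, \qquad \theta = \frac12 - \delta.$$
Fix an integer $J \geq (M+1)/\delta$. Implied constants may depend on $F$ and $J$, and $x$ is taken to be large in terms of these. Let
$$y = x^{\theta/J}, \qquad z = x^{1-\theta}/y.$$
Since $\theta/J \leq \delta/(2M+2)$, we have $y \leq x^{\delta/6}$ and $z > \sqrt{x}$.

By \eqref{degrees}, there is a constant $K$ such that, for all large $n$,
\begin{equation}\label{sizes} F_i(n) \leq K F_1(n) \cdots F_{i-1}(n) \qquad (2 \leq i \leq M). \end{equation}
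Fix a prime $R > \max(K, \ell_F)$ modulo which $F_M$ has a root.

\textit{Step 1: The progressions.} By \eqref{mertens1}, there is a constant $C$ such that
$$\sum_{y < p \leq Cy} \frac{\rho_{F_1}(p) \log p}{p} \geq 1.$$
Hence $F_1$ has a root modulo $\gg y/\log y$ primes in $(y, Cy]$. Let $\mathcal{M}$ be the set of products of $J$ distinct such primes. Then
\begin{equation}\label{manym} \#\mathcal{M} \gg \frac{x^{\theta}}{(\log x)^J}, \qquad x^{\theta} < m \ll x^{\theta} \quad (m \in \mathcal{M}). \end{equation}
Choose $L = Q_F \ell_F^k$, with $k \geq 1$, so that $Cy < L \leq \ell_F Cy$. By Lemma \ref{local}(a), $L$ is practical and divides a value of $F$. By Lemma \ref{multiply}, $Lm$ is practical for every $m \in \mathcal{M}$.

Fix $m \in \mathcal{M}$ for now; all of our estimates will be uniform in $m$. The numbers $L$, $R$ and $m$ are pairwise coprime. We can therefore choose a residue class modulo $Q = LRm$ on which
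$$L \mid F(n), \qquad R \mid F_M(n), \qquad m \mid F_1(n).$$
Let $\A_m$ be the set of $n \in (x/2, x]$ in this class, and let $N = \#\A_m$. Since $Q \asymp x^{\theta} y$, we have $N \asymp z$.

For $n \in \A_m$, write $F_i(n) = A_i B_i$, where $A_i$ is the largest divisor of $F_i(n)$ with no prime factor above $z$. Put $A = A_1 \cdots A_M$. We will show that, for a positive proportion of $n \in \A_m$, the number $A$ is both large and practical.

\textit{Step 2: $A$ is often large.} Let $D_i$ be the product of the primes $p \leq z$ with $p \nmid Q$ and $p \mid F_i(n)$. If $p \nmid Q$, then $p \mid F_i(n)$ for $\rho_{F_i}(p)N/p + O(1)$ elements $n$ of $\A_m$. Moreover, $Q$ has $O(1)$ distinct prime factors. Thus \eqref{mertens1} and Chebyshev's bound give
$$\sum_{n \in \A_m} \log D_i = N \sum_{\substack{p \leq z \\ p \nmid Q}} \frac{\rho_{F_i}(p) \log p}{p} + O(z) \geq N(\log z - O(1)).$$
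Now $mD_1 \mid A_1$ and $D_i \mid A_i$, so $A_1 A \geq m^2 D_1^2 D_2 \cdots D_M$. Setting $w(n) = \log(A_1 A)/\log x$, we obtain
\begin{align*} \frac{1}{N} \sum_{n \in \A_m} w(n) &\geq 2\theta + (M+1)\left(1 - \theta - \frac{\theta}{J}\right) - o(1) \\
&\geq \frac{M+3}{2} + (M-1)\delta - \frac{\delta}{2} - o(1) \\
&\geq d_1 + \frac{\delta}{2} - o(1). \end{align*}
On the other hand, $A_1 A \leq F(n)^2$, so $w(n) \leq 3d$. If $w(n) > d_1 + \delta/4$ for exactly $\beta N$ elements of $\A_m$, then the mean of $w$ is at most $d_1 + \delta/4 + 3d\beta$. It follows that $\beta \geq \delta/(13d)$. For each of these elements, we have $F_1(n) \leq x^{d_1 + \delta/4} < A_1 A$. Therefore,
\begin{equation}\label{large} \#\{n \in \A_m : B_1 \leq A\} \geq \frac{\delta N}{13 d}. \end{equation}

\textit{Step 3: $A$ is usually practical.} Suppose that $F(n)$ has a prime factor $p$ with $x^{2\delta} < p \leq x^{\theta}$. Then $p \nmid Q$ and $p \leq z$, so $Lmp \mid A$. Since $p < Lm$, the number $Lmp$ is practical. Furthermore,
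$$Lmp > x^{\theta + 2\delta} = x^{1-\theta} \geq z.$$
As $A$ has no prime factor above $z$, Lemma \ref{multiply} shows that $A$ is practical.

We bound the number of $n \in \A_m$ with no such $p$ by Lemma \ref{brun}. Write $n = n_0 + Qj$, where $j$ runs through $N$ consecutive integers, and note that $x^{\theta} \leq N$. Each prime $p \in (x^{2\delta}, x^{\theta}]$ excludes $\rho_F(p) \leq d$ classes of $j$. Since $F$ has at least two non-proportional irreducible factors, \eqref{mertens2} yields
$$\prod_{x^{2\delta} < p \leq x^{\theta}} \left(1 - \frac{\rho_F(p)}{p}\right) \leq (1 + o(1)) \left(\frac{2\delta}{\theta}\right)^2 \leq 25 \delta^2.$$
By our choice of $\delta$, we conclude that
\begin{equation}\label{blocked} \#\{n \in \A_m : A \text{ is not practical}\} \leq 25 C_d \delta^2 N = \frac{\delta N}{28 d}. \end{equation}

\textit{Step 4: Absorbing the cofactors.} By \eqref{large} and \eqref{blocked}, there are $\gg z$ elements of $\A_m$ for which $A$ is practical and $B_1 \leq A$. Let $n$ be one of them. Then $AB_1$ is practical by Lemma \ref{multiply}. Since $R \mid A_M$, we have $A_M > K$. For $2 \leq i \leq M$, it now follows from \eqref{sizes} that
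$$A B_1 \cdots B_{i-1} = F_1(n) \cdots F_{i-1}(n)\, A_i \cdots A_M \geq F_i(n) \geq B_i.$$
Applying Lemma \ref{multiply} for $i = 2, \dots, M$ in turn, we find that $F(n) = AB_1 \cdots B_M$ is practical.

Finally, we sum over $m \in \mathcal{M}$. For $n \in (x/2, x]$, the number $F_1(n)$ has $O(1)$ prime factors above $y$, so $n$ lies in $O(1)$ of the sets $\A_m$. By \eqref{manym},
$$N_F(x) \gg z \cdot \#\mathcal{M} \gg \frac{x^{1 - \theta/J}}{(\log x)^J}.$$
Since $J$ may be taken arbitrarily large, this proves the theorem. \end{proof}

A polynomial $g \in \Pol$ of degree $k$ is eventually positive and strictly increasing, and $g(n) \ll n^k$. We will therefore be able to use Theorem \ref{criterion} in the following form.

\begin{corollary}\label{transfer} Let $f, g \in \Pol$ with $\deg g = k$. If $F = f \circ g$ satisfies the hypotheses of Theorem \ref{criterion}, then $N_f(x) \geq x^{1/k - \varepsilon}$ for each $\varepsilon > 0$ and all large $x$. \end{corollary}

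\section{Proof of Theorem \ref{cubic}}

Schinzel \cite[Lemma 10]{schinzel} showed that every cubic becomes a product of two cubics after a suitable quadratic substitution. An arbitrary substitution might destroy admissibility, so we will need a version of his lemma in which the quadratic is linear modulo all small primes.

\begin{lemma}\label{split} Let $h \in \Pol$ be cubic, and let $P$ be a positive integer. There exist an integer $r$ and a quadratic $g \in \Pol$ such that $g(t) \equiv r - t \pmod{P}$ coefficientwise and $h \circ g$ is a product of two cubics in $\Pol$. \end{lemma}

\begin{proof} Choose $r \in \Z$ so that $h$ is negative on $(-\infty, r]$, and write
$$h(r+t) = a_3 t^3 + a_2 t^2 + a_1 t + a_0.$$
Let $v = a_3 P$ and $w = 1 + vt$, and define
\begin{align*} H(t) &= w^3 h(r - t/w) = -a_3 t^3 + a_2 t^2 w - a_1 t w^2 + a_0 w^3, \\
g(t) &= r + t(vt - 1) - vP(a_2 t^2 - a_1 t w + a_0 w^2). \end{align*}
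Clearly $g \in \Z[t]$ and $g \equiv r - t \pmod{P}$. Since $v^2 = a_3 vP$, we have
\begin{equation}\label{identity} w \cdot (g(t) - r) = t(v^2t^2 - 1) - vP\,(H(t) + a_3t^3) = -t - vP\, H(t). \end{equation}
The coefficient of $t^3$ in $H$ is $v^3 h(r - 1/v)$, which is negative. Thus $H$ is cubic, and \eqref{identity} shows that $g$ is quadratic with positive leading coefficient.

Since $H(-1/v) = a_3/v^3 \neq 0$, the polynomial $w$ is invertible in $\Q[t]/(H)$. In this ring, \eqref{identity} reads $g = r - t/w$, so $h(g) = H/w^3 = 0$. Hence the cubic $H$ divides the sextic $h \circ g$. \end{proof}

\begin{lemma}\label{preserve} Let $f, g \in \Pol$, with $f$ admissible, and let $P$ be the product of the primes up to $\ell_f$. If $g(t) \equiv r \pm t \pmod{P}$ for some integer $r$, then $f \circ g$ is admissible. \end{lemma}

\begin{proof} For $p \mid P$ and $\xi \in \Z_p$, the polynomial $g(t) - \xi$ has a simple root modulo $p$. By Hensel's lemma, $g$ maps $\Z_p$ onto $\Z_p$. Hence $e_{f \circ g}(p) = e_f(p)$ for all $p \leq \ell_f$, and Lemma \ref{local}(c) applies. \end{proof}

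\begin{proof}[Proof of Theorem \ref{cubic}] In view of Lemma \ref{local}(b), we only need to prove the lower bound for admissible $f$. Let $P$ be as in Lemma \ref{preserve}. Write $f = h h_2 \cdots h_s$, where $s \geq 1$, all of the factors are irreducible members of $\Pol$, and $h$ has the largest degree among them.

\textit{Case 1: $\deg h = 3$.} Two applications of Lemma \ref{split} give quadratics $g_1, g_2$ and cubics $H_1, H_2, F_1, F_2$ with
$$h \circ g_1 = H_1 H_2, \qquad H_1 \circ g_2 = F_1 F_2.$$
The polynomial $g = g_1 \circ g_2$ has degree $4$ and is congruent modulo $P$ to $t$ plus a constant. By Lemma \ref{preserve},
$$F = f \circ g = F_1 \cdot F_2 \cdot (H_2 \circ g_2) \cdot (h_2 \circ g) \cdots (h_s \circ g)$$
is admissible. There are $M \geq 3$ factors here. The first three have degrees $3$, $3$ and $6$, and any others have degree at most $12$, so \eqref{degrees} holds.

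The three roots of $h$ are distinct, and $g_1$ has only one critical value. Hence $h \circ g_1$ has at least five distinct complex roots, and so does $F$. Since $F_1$ has degree $3$, it follows that $F$ has two non-proportional irreducible factors. Corollary \ref{transfer} gives $N_f(x) \geq x^{1/4 - \varepsilon}$.

\textit{Case 2: $\deg h \leq 2$.} Let $a$ be the leading coefficient of $h$. If $h$ is quadratic, let $g = t + Ph$, so that
$$h \circ g = h \cdot (1 + Ph' + aP^2 h).$$
If $h$ is linear, let $g = t + Ph^2$, so that $h \circ g = h \cdot (1 + aPh)$. In either event, $g$ is quadratic, $g \equiv t \pmod{P}$, and $h \circ g$ is a product of two coprime polynomials of degree $\deg h$. The remaining factors $h_j \circ g$ of $f \circ g$ have degree at most $2 \deg h$, so \eqref{degrees} holds. Lemma \ref{preserve} and Corollary \ref{transfer} give $N_f(x) \geq x^{1/2 - \varepsilon}$. \end{proof}

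\section{Proof of Theorem \ref{higher}}

By Lemma \ref{local}(b), we may assume throughout this section that $f$ is admissible. For binomials, we use the cyclotomic substitution of \cite{bw} and \cite[Theorem 2.1]{bfmw}. The exponent has to be chosen so that admissibility is preserved and the degrees satisfy \eqref{degrees}.

\begin{proof}[Proof of Theorem \ref{higher}(i)] Let $f = at^d + b$, and fix a prime $q > \max(d, \ell_f)$. Since $\prod_{p \geq q}(1 - 1/p) = 0$, there is a squarefree integer $k_0$ with least prime factor $q$ such that
\begin{equation}\label{totient} \varphi(k_0) \leq k_0/q. \end{equation}
Let $j = 2dk_0$ and $k = k_0 q^j$. Then $k$ is odd, coprime to $d$, and coprime to $p(p-1)$ for every $p \leq \ell_f$.

For each prime $p$, choose an integer $\gamma_p \geq 0$ with $d\gamma_p \equiv v_p(b/a) \pmod{k}$, taking $\gamma_p = v_p(b/a)/d$ whenever this is a nonnegative integer. In particular, $\gamma_p = 0$ if $p \nmid ab$. Let $u = \prod_p p^{\gamma_p}$ and $g(t) = ut^k$. As $k$ is odd, we have $au^d/b = \lambda^k$ for some $\lambda \in \Q$. Thus
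$$F = f \circ g = b(Z^k + 1), \qquad \text{where } Z = \lambda t^d.$$

We first show that $F$ is admissible. Let $p \leq \ell_f$ and $\xi \in \Z_p$. If $v_p(f(\xi)) \leq v_p(b)$, then $v_p(f(\xi)) \leq v_p(F(0))$. Otherwise, we must have $v_p(a\xi^d) = v_p(b)$, so $v_p(\xi) = \gamma_p$ and $\xi/u$ is a unit in $\Z_p$. Since $k$ is coprime to $p(p-1)$, every unit in $\Z_p$ is a $k$th power, so $f(\xi)$ is a value of $F$ on $\Z_p$. Hence $e_F(p) \geq e_f(p)$, and Lemma \ref{local}(c) applies.

Next, with $\Phi_s$ denoting the cyclotomic polynomial of index $s$, we have
$$F = b(Z^{k_0} + 1) \prod_{i=1}^{j} \ \prod_{\substack{s \mid k \\ v_q(s) = i+1}} \Phi_{2s}(Z).$$
We take $b(Z^{k_0}+1)$ as the first factor and list the others in order of increasing $i$. There are $M > j$ factors, so $d_1 = dk_0 \leq (M+3)/2$. A factor with index $i$ has $s \mid k_0 q^i$. By \eqref{totient}, its degree in $Z$ is
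$$\varphi(s) \leq \varphi(k_0 q^i) = q^i \varphi(k_0) \leq k_0 q^{i-1}.$$
The product of the factors that precede it is divisible by $Z^{k_0 q^{i-1}} + 1$, so \eqref{degrees} holds. Finally, $F$ is reducible and has no repeated root, so it has two non-proportional irreducible factors. Corollary \ref{transfer} gives $N_f(x) \geq x^{1/k - \varepsilon}$. \end{proof}

For the quartics, we use the fact that the roots of $f$ are fixed by a composition of two quadratics. A single substitution of this kind appears in \cite[Corollary 1.4]{bfmw}; we will need to iterate it.

\begin{proof}[Proof of Theorem \ref{higher}(ii)] Let $f = at^4 + bt^2 - ct + e$, and put
$$G(t) = t + \frac{f(t)}{c} = \frac{at^4 + bt^2 + e}{c}, \qquad G_2 = G \circ G.$$
Then $f \circ G = c(G_2 - G) = a(G^4 - t^4) + b(G^2 - t^2)$, so
$$f \circ G = c^{-1} f \cdot (G + t)(aG^2 + at^2 + b).$$
Using this identity twice, we obtain
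\begin{equation}\label{five} f \circ G_2 = c^{-2} f \cdot (G + t)(aG^2 + at^2 + b)(G_2 + G)(aG_2^2 + aG^2 + b). \end{equation}
The five factors have degrees $4, 4, 8, 16, 32$, which satisfy \eqref{degrees}. The first two have the same degree but are not proportional, since $G + t = f/c + 2t$. Hence $f \circ G_2$ has two non-proportional irreducible factors. Neither property is affected by a linear change of variable.

For each $p \mid c$, let $\alpha_p \in \Z_p$ be a root of $f$, so that $G_2(\alpha_p) = \alpha_p$. Choose $t_0 \in \Z$ with $t_0 - \alpha_p \in c^5 \Z_p$ for all $p \mid c$, and let
$$g(t) = G_2(t_0 + c^5 t).$$
Since $c^5 G_2 \in \Z[t]$, we have $g(t) - g(0) \in \Z[t]$. For the same reason, $g(0) - \alpha_p = G_2(t_0) - G_2(\alpha_p)$ lies in $\Z_p$ for every $p \mid c$. Thus $g(0) \in \Z$, and $g \in \Pol$.

Let $F = f \circ g$. If $p \mid c$, then $F$ has the root $(\alpha_p - t_0)/c^5 \in \Z_p$. If $p \nmid c$, then $t \mapsto t_0 + c^5t$ permutes $\Z_p$, and \eqref{five} shows that $f$ divides $f \circ G_2$ in $\Z_p[t]$. In both cases $e_F(p) \geq e_f(p)$, so $F$ is admissible by Lemma \ref{local}(c). Corollary \ref{transfer} gives $N_f(x) \geq x^{1/16 - \varepsilon}$. \end{proof}

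For some natural families, the local condition holds automatically. The following corollary answers the question with which we began.

\begin{corollary}\label{shifted} Let $d$ be an odd prime, and let $b$ be any nonzero integer. Then $n^d + b$ is practical for infinitely many positive integers $n$. \end{corollary}

\begin{proof} Let $\mathcal{S}$ be the set of squarefree practical numbers with no prime factor congruent to $1$ modulo $d$. Then $6 \in \mathcal{S}$. Suppose that $N \in \mathcal{S}$ and $N \geq 6$. At least one of $N - 1$ and $N + 1$ is not congruent to $1$ modulo $d$, so it has a prime factor $p \not\equiv 1 \pmod{d}$. We have $p \nmid N$ and $p \leq N + 1$, so $pN \in \mathcal{S}$ by Lemma \ref{multiply}. Hence $\mathcal{S}$ is infinite.

For $N \in \mathcal{S}$, the map $n \mapsto n^d$ permutes the residues modulo $N$, so $N$ divides a value of $t^d + b$. By Lemma \ref{local}(b), this polynomial is admissible, and Theorem \ref{higher}(i) applies. \end{proof}

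When $d = 3$, Theorem \ref{cubic} shows that at least $x^{1/4 - o(1)}$ of the integers $n$ in Corollary \ref{shifted} lie below $x$.

\begin{thebibliography}{99}

\bibitem{bw} A. Balog and T. D. Wooley, \emph{On strings of consecutive integers with no large prime factors}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), 266--276.

\bibitem{bfmw} J. W. Bober, D. Fretwell, G. Martin and T. D. Wooley, \emph{Smooth values of polynomials}, J. Aust. Math. Soc. \textbf{108} (2020), 245--261; arXiv:1710.01970.

\bibitem{dmt} C. Dartyge, G. Martin and G. Tenenbaum, \emph{Polynomial values free of large prime factors}, Period. Math. Hungar. \textbf{43} (2001), 111--119.

\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{landau} E. Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

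\bibitem{marg} M. Margenstern, \emph{Les nombres pratiques: th\'eorie, observations et conjectures}, J. Number Theory \textbf{37} (1991), 1--36.

\bibitem{melfi} G. Melfi, \emph{On two conjectures about practical numbers}, J. Number Theory \textbf{56} (1996), 205--210.

\bibitem{schinzel} A. Schinzel, \emph{On two theorems of Gelfond and some of their applications}, Acta Arith. \textbf{13} (1967), 177--236.

\bibitem{sierpinski} W. Sierpi\'nski, \emph{Sur une propri\'et\'e des nombres naturels}, Ann. Mat. Pura Appl. (4) \textbf{39} (1955), 69--74.

\bibitem{slk} S. T. Somu, T. H. S. Li and A. Kukla, \emph{On some results on practical numbers}, arXiv:2212.03673 (2022).

\bibitem{srinivasan} A. K. Srinivasan, \emph{Practical numbers}, Current Sci. \textbf{17} (1948), 179--180.

\bibitem{stewart} B. M. Stewart, \emph{Sums of distinct divisors}, Amer. J. Math. \textbf{76} (1954), 779--785.

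\bibitem{wangsun} L.-Y. Wang and Z.-W. Sun, \emph{On practical numbers of some special forms}, Houston J. Math. \textbf{48} (2022), 241--247.

\bibitem{weingartner} A. Weingartner, \emph{Practical numbers and the distribution of divisors}, Q. J. Math. \textbf{66} (2015), 743--758.

\bibitem{wu} X.-H. Wu, \emph{Special forms and the distribution of practical numbers}, Acta Math. Hungar. \textbf{160} (2020), 405--411.

\end{thebibliography}

\end{document}
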